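# Bayesians can agree to within ε using fewer than 1/ε bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson showed that two Bayesians with a common prior can agree about a $[0,1]$-valued quantity to within $\varepsilon$, with probability $1-\delta$, by exchanging $O(1/(\delta\varepsilon^2))$ bits. He asked whether this is tight, and whether even $\Omega(1/\varepsilon)$ bits are ever necessary. We show that for every prior and every fixed $\delta$, $\varepsilon^{-2/3-o(1)}$ bits suffice if the agents have private coins, and $\varepsilon^{-5/3-o(1)}$ bits suffice if they do not. The method scores reports in a way that resembles the reference-agent idea behind self-resolving prediction markets.

## 1. Introduction

Alice sees $X$ and Bob sees $Y$, where $(X,Y)$ has a commonly known, finitely supported law $\mu$. They care about $f=f(X,Y)\in[0,1]$. After a conversation with transcript $\Pi$, their *opinions* are
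$$a=\mathbb E[f\mid X,\Pi],\qquad b=\mathbb E[f\mid Y,\Pi].$$
They *$(\varepsilon,\delta)$-agree* if $\Pr[|a-b|>\varepsilon]\le\delta$. A protocol may depend on $\mu$ and $f$, and its cost is the worst-case number of bits sent. If the agents use private coins, conditioning also on one's own coins does not change one's opinion.

**Previous results.** Making Aumann's agreement theorem [2] quantitative, Aaronson [1] proved an upper bound of $O(1/(\delta\varepsilon^2))$ bits and a lower bound of $\Omega(\log(1/\varepsilon))$. He showed that repeatedly announcing opinions can take almost $1/\varepsilon^2$ messages. His protocol with randomized messages also uses $O(1/(\delta\varepsilon^2))$ messages. He asked whether the upper bound is tight, and whether some instance forces $\Omega(1/\varepsilon)$ or $\Omega(1/\varepsilon^2)$ bits on every protocol at constant $\delta$.

Faster agreement is known when the signals are informational substitutes [5, 7]. Other work relaxes Bayesian rationality at the same $1/(\delta\varepsilon^2)$ rate [4], extends the logarithmic lower bound to many agents and tasks [8], or studies decision quality [3]. To my knowledge, the exponent 2 has not been improved, even for independent $X$ and $Y$.

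**New results.**

> **Theorem 1.** For all $\delta,\eta>0$ there is a constant $C$ such that, for every $\mu$, $f$ and $\varepsilon\in(0,1)$, a private-coin protocol reaches $(\varepsilon,\delta)$-agreement with at most $C\varepsilon^{-2/3-\eta}$ bits.

> **Theorem 2.** If $X$ and $Y$ are independent, then $O\big(\varepsilon^{-2/3}\log(2/\varepsilon)\log(2/\delta)\big)$ bits suffice with private coins.

> **Theorem 3.** Theorem 1 holds for deterministic protocols with the bound $C\varepsilon^{-5/3-\eta}$.

So Aaronson's bound is not tight, with or without randomness. With private coins, no family of instances requires $\Omega(1/\varepsilon)$ bits at fixed $\delta$.

**The idea.** Srinivasan, Karger and Chen [10] evaluate a report through the posterior of a *reference agent* who has heard it, rather than through the outcome. Their analysis turns on how far a report can move that posterior. Their payments telescope, and their market stops at a random time.

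We also use a score, to design messages. Alice plays a role like that of the reference agent, and a possible report of Bob's is scored by a smoothed step function of the posterior it induces in her. Differentiate this score with respect to the probability that Bob makes the report on input $y$. The result is essentially Bob's opinion, given that Alice's posterior lies on the step. At a *stationary* report, all senders therefore share one opinion, and the agents agree whenever Alice lands on the step.

This gives a dichotomy. If reports can move the reference by $\sigma$, they use up about $\sigma^2$ of a bounded telescoping budget. If they cannot, a stationary report ends the conversation with probability about $\varepsilon/\sigma$. The two rates balance at $\sigma=\varepsilon^{1/3}$.

We borrow the idea of using a score from [10], but none of its theorems or assumptions. Sections 2–4 prove Theorem 2. Section 5 handles correlated signals, and Section 6 removes the coins. Throughout, we may assume that $\varepsilon$ is sufficiently small. We write $L=\lceil\log_2(1/\varepsilon)\rceil$.

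## 2. Trials and windows

A *state* is the conditional law of $(X,Y)$ given a transcript. Inputs of probability zero are discarded. A *trial* from a state is a protocol in which some final transcripts are marked "stop".

- Its *yield* is $\Pr[\text{stop}]$.
- Its *gain* is $\mathbb E(\mathbb E[f\mid\Pi]-\mathbb Ef)^2$.
- Its *progress* is its yield plus its gain.
- It is *$\delta'$-sound* if $\Pr[\text{stop},\ |a-b|>\varepsilon]\le\delta'\Pr[\text{stop}]$.

The gain is the expected payment of a quadratic market scoring rule [6]. It is also the kind of potential used in [1].

**Lemma 1.** Consider a class of states closed under conditioning on transcripts. Suppose each has a $\delta'$-sound trial with at most $n$ bits and progress at least $p$. Then each admits $(\varepsilon,\delta+\delta')$-agreement with $O(np^{-1}\log(2/\delta))$ bits.

*Proof.* Repeat trials until one stops. The public expectation of $f$ is a martingale in $[0,1]$, so the expected gains sum to at most $1/4$. The expected yields sum to at most 1. From any state, the expected number of trials is thus at most $5/(4p)$, and a block of $\lceil5/(2p)\rceil$ trials stops with probability at least $1/2$. Truncate after $\lceil\log_2(1/\delta)\rceil$ blocks. ∎

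For a function $v\ge0$ of Bob's input, put
$$\rho_v(x)=\mathbb E[v(Y)\mid x],\qquad M_cv(x)=\mathbb E[v(Y)(f-c)\mid x],\qquad a_v=M_0v/\rho_v.$$
Thus $M_cv=\rho_v(a_v-c)$. If Bob sends a message whose likelihood is proportional to $v$, Alice's opinion becomes $a_v$.

A *window* is such a $v$ with $\mathbb Ev=1$, and its *height* is $\max v$. For a set $H$ of Bob's inputs, let $v_H=\mathbf 1_{H^c}/\mu(H^c)$.

**Lemma 2.** Let $0<\theta\le1/2$ and $N\ge2$. Suppose that for every $H$ with $\mu(H)\le\theta$, a class $\mathcal V$ contains a window of height at most $N$ that vanishes on $H$. Then Bob has a message of at most $\log_2N+2$ bits that names a window in $\mathcal V$ with probability at least $\theta/2$. Each such message has likelihood proportional to the window it names.

*Proof.* Choose $v_1,\dots,v_{\lceil\theta N\rceil}\in\mathcal V$ successively, with $v_i$ vanishing where $\sum_{k<i}v_k/(2N)>1/2$. By Markov's inequality, that set has measure at most $\theta$. Then $\sum_i v_i/(2N)\le1$ everywhere. Bob sends $i$ with probability $v_i(Y)/(2N)$, and otherwise sends "none". ∎

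## 3. Stationary reports

We first prove a parametrized form of Rabinowitz's saddle point theorem [9], in the spirit of Struwe's monotonicity trick [11]. It uses the Poincaré–Miranda theorem: a continuous map from a cube in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th coordinate is nonpositive on the $i$th lower face and nonnegative on the $i$th upper face.

**Lemma 3.** Let $F(\theta,\alpha,\beta)$ be smooth on $[0,1]\times\mathbb R^n\times\mathbb R^n$, let $\square=[0,1]^n$, and let $z>0$. Suppose that for some $\alpha^0,\beta^1\in\square$ and some number $F_0$,
$$F(0,\alpha^0,\beta)\ge F_0\quad(\beta\in\square),\qquad F(1,\alpha,\beta^1)\le F_0-z\quad(\alpha\in\square).$$
Then at some point of $[0,1]\times\square\times\square$ we have $\partial_\theta F\le-z$ and, for all $i$,
$$\begin{aligned}
\alpha_i>0&\Rightarrow\partial_{\alpha_i}F\ge0,&\qquad \alpha_i<1&\Rightarrow\partial_{\alpha_i}F\le0,\\
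\beta_i>0&\Rightarrow\partial_{\beta_i}F\le0,& \beta_i<1&\Rightarrow\partial_{\beta_i}F\ge0.
\end{aligned}$$

*Proof.* Multiply $F$ by a smooth cutoff in $(\alpha,\beta)$ that equals 1 near $\square^2$ and is supported in $(-1,2)^{2n}$. Let $\nabla$ denote the gradient in $(\alpha,\beta)$, and let $C$ bound $|\nabla F|$. Put
$$F_k=F-k\operatorname{dist}(\alpha,\square)^2+k\operatorname{dist}(\beta,\square)^2.$$
For all $\alpha,\beta\in\mathbb R^n$,
$$F_k(0,\alpha^0,\beta)\ge F_0-\tfrac{C^2}{4k},\qquad F_k(1,\alpha,\beta^1)\le F_0-z+\tfrac{C^2}{4k}.\tag{1}$$

Take $k$ large enough that $z_k=z-C^2/(2k)>0$. We claim that $\nabla F_k$ vanishes somewhere on the compact set $\{\partial_\theta F_k\le-z_k\}$.

If not, then $\partial_\theta F_k+T|\nabla F_k|^2>-z_k$ everywhere, for some large $T$. Follow the globally Lipschitz flow $\frac{d}{d\theta}(\alpha,\beta)=T\nabla F_k$ from $(\alpha^0,\beta)$, where $\beta\in[-1,2]^n$. Between $\theta=0$ and $\theta=1$, the value of $F_k$ drops by less than $z_k$. A coordinate $\beta_i$ that starts at 2 stays at least 2, and one that starts at $-1$ stays at most $-1$. By Poincaré–Miranda, some trajectory ends with $\beta=\beta^1$. This contradicts (1) and proves the claim.

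At these critical points, $\alpha$ and $\beta$ are within $C/(2k)$ of $\square$. Take a convergent subsequence as $k\to\infty$. The signs of the derivatives of the two penalties give the four implications. ∎

The next lemma is the dichotomy from the introduction. For independent signals we need only the case $h_A=h_B=1$.

**Lemma 4.** Let $A$ and $B$ be sets of inputs of Alice and Bob, with $p=\mu(A)>0$. Let $c_0<c_1<c_2$ lie in $[-1,2]$, let $\gamma,\delta\in(0,1]$, and let $\zeta\in(0,1/2]$. Suppose a window $v^\circ$ supported in $B$ satisfies $M_{c_1}v^\circ\le-4\gamma$ on $A$.

For $x\in A$ and $y\in B$, let $h_A(x,c)$ and $h_B(y,c)$ be affine in $c$, with slopes $-n_A(x)\le0$ and $-n_B(y)\le0$. Suppose both are nonnegative at $c_2$, and
$$1\le h_A(x,c_1)\le2,\qquad 1\le h_B(y,c_1)\le24.$$
Put
$$D=c_2-c_0,\quad Q=\frac{D}{c_2-c_1},\quad\gamma_0=\gamma Q^{-1/\delta},\quad\kappa=\frac{\zeta\gamma_0p}{100},\quad N=\frac{2\max v^\circ}{\zeta\kappa}.$$
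Then one of the following holds.

**(M) A report moves the reference.** Some window $V$ supported in $B$, of height at most $8N/(\gamma_0p)$, has $M_{c_0}V\le-\gamma_0/200$ on a set of measure at least $p/2$.

**(S) A report is stationary.** There are $c\in[c_0,c_1]$, $\gamma'\in[\gamma_0,\gamma]$, $u:A\to[0,1]$ and $v:B\to[0,N]$, both extended by zero, such that, with $h_A,h_B$ evaluated at $c$,
$$\begin{aligned}
|M_cv+\gamma'h_A|&\le\zeta\gamma'&&\text{where }u>0,\\
\big|\mathbb E[u(X)(f-c)\mid y]+\kappa h_B\big|&\le\zeta\kappa&&\text{where }v>0.
\end{aligned}\tag{2}$$
Moreover, with $d=c_2-c$ and $Z=\mathbb E[uv]+\gamma'\mathbb E[un_A]+\kappa\mathbb E[vn_B]$,
$$Z\ge\frac{25\kappa}{Q(c_1-c_0)},\qquad\gamma'\mathbb E[uh_A]\le\delta dZ,\qquad\kappa\mathbb E[vh_B]\le3\delta dZ.\tag{3}$$

*Proof.* Assume (M) fails, and put $w=\zeta\gamma_0$. Choose a smooth $\Psi$ with $0\le\Psi'\le1$ that equals 0 on $(-\infty,-w]$ and $w$ on $[w,\infty)$. For $\theta\in[0,1]$, let $c=c_2-DQ^{-\theta}$ and $\gamma'=\gamma_0Q^{\theta/\delta}$. Then $c\le c_1$, so $h_A,h_B\ge1$. Score a report $v$ by
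$$\Phi(\theta,v)=\mathbb E\big[\mathbf 1_A\Psi(M_cv+\gamma'h_A)\big]+\kappa\mathbb E[vh_B].$$
For $\alpha,\beta\in\mathbb R^B$, with products taken coordinatewise, set
$$F(\theta,\alpha,\beta)=\Phi(\theta,N\alpha\beta)-N\zeta\kappa\,\mathbb E[\mathbf 1_B(1-\alpha)].$$

*At $\theta=0$, take $\alpha^0\equiv1$.* Let $v=N\beta$. If $\mathbb Ev\ge100$, then $F\ge100\kappa=wp$. Otherwise $M_{c_0}v>-\gamma_0/2$ on at least half of $A$. For if not, then $2\mathbb Ev\ge\mathbb E|M_{c_0}v|\ge\gamma_0p/4$, and $v/\mathbb Ev$ satisfies (M). On that half $\Psi=w$. So $F\ge wp/2$ in both cases.

*At $\theta=1$, take $\beta^1=v^\circ/N$.* On $A$ we have $M_{c_1}v^\circ+\gamma h_A\le-2\gamma\le-w$. Since $\Psi$ is 1-Lipschitz and $|f-c_1|\le2$, the first term of $\Phi(1,\alpha v^\circ)$ is at most $2\max v^\circ\cdot\mathbb E[\mathbf 1_B(1-\alpha)]$. The last term of $F$ cancels this bound, so $F\le24\kappa\le wp/4$.

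Apply Lemma 3 with $z=wp/4=25\kappa$. At the resulting point, define
$$v=N\alpha\beta,\quad t=M_cv+\gamma'h_A,\quad u=\mathbf 1_A\Psi'(t),\quad t'(y)=\mathbb E[u(f-c)\mid y]+\kappa h_B.$$
Where $u>0$, we have $|t|\le w\le\zeta\gamma'$. Next,
$$\partial_{\alpha(y)}F=N\mu(y)(\beta t'+\zeta\kappa),\qquad\partial_{\beta(y)}F=N\mu(y)\alpha t'.$$
Suppose $v(y)>0$. The conditions on $\beta$ give $t'\le0$, and give $\beta=1$ if $t'<0$. The condition on $\alpha$ then gives $t'\ge-\zeta\kappa$. This proves (2).

The inequality $\partial_\theta F\le-25\kappa$ reads
$$(\ln Q)\big(dZ-\gamma'\mathbb E[uh_A]/\delta\big)\ge25\kappa.$$
Since $d\ln Q\le D(Q-1)=Q(c_1-c_0)$, the first two parts of (3) follow. Finally, (2) gives
$$\kappa\mathbb E[vh_B]=\mathbb E[vt']-\mathbb E[ut]+\gamma'\mathbb E[uh_A]\le\tfrac12\kappa\mathbb E[vh_B]+\tfrac32\gamma'\mathbb E[uh_A],$$
which yields the third part. ∎

## 4. Independent signals: proof of Theorem 2

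Conditioning on a transcript preserves independence. Fix a product state, and put $m=\mathbb Ef$ and $\sigma=\varepsilon^{1/3}$. Every window has $\rho_V\equiv1$.

Call a window $V$ *useful* if, after Bob names it, Alice has a reply of at most two bits that does one of two things:

- it gives $\mathbb E(\mathbb E[f\mid\Pi]-m)^2\ge\sigma^2/4$; or
- it stops with probability $\Omega(\varepsilon^{2/3})$, and $|a-b|\le\varepsilon$ whenever it stops.

If $|a_V-m|\ge\sigma$ with probability at least $1/4$, then $V$ is useful. Alice simply says whether $a_V\ge m+\sigma$, $a_V\le m-\sigma$, or neither.

Let $\mu(H)\le1/2$. We find a useful window of height $\varepsilon^{-O(1)}$ that vanishes on $H$. If $v^\circ=v_H$ is not useful, then $A=\{a_{v^\circ}<m+\sigma\}$ has measure at least $3/4$. Apply Lemma 4 with $B=H^c$, $h_A=h_B=1$, its parameter $\delta$ equal to 1, and
$$(c_0,c_1,c_2)=(m-\sigma,\ m+5\sigma,\ m+11\sigma),\qquad\gamma=\sigma,\qquad\zeta=\varepsilon^{2/3}/96.$$

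In case (M), $a_V<m-\sigma$ with probability at least $3/8$, so $V$ is useful.

In case (S), $Z=\mathbb Eu\cdot\mathbb Ev>0$. So (3) gives $\mathbb Ev\ge\gamma'/D$ and $\mathbb Eu\ge\kappa/(3D)=\Omega(\varepsilon^{2/3})$. Take $V=v/\mathbb Ev$, and let Alice say "stop" with probability $u(X)$. By (2), on this transcript her opinion lies in an interval of length $2\zeta D$, and Bob's lies in one of length $6\zeta D$. The two opinions have the same conditional mean, so the intervals intersect. Hence $|a-b|\le8\zeta D=\varepsilon$, and $V$ is useful.

Lemma 2 now gives a 0-sound trial with $O(L)$ bits and progress $\Omega(\varepsilon^{2/3})$. Lemma 1 completes the proof. ∎

## 5. Arbitrary priors

With correlated signals $\rho_v$ is not constant, so the terms $\gamma'h_A$ and $\kappa h_B$ in (2) no longer shift all opinions equally. We will make them the true contributions of a few extra senders of the final messages. Then (2) says that the main senders' opinions are close to $c$, and (3) says that the extra senders are rare. The work lies in finding those extra senders.

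### 5.1 Definitions

Fix $\delta\in(0,1)$ and $0<\xi\le\delta/1000$, and put
$$\Lambda=\varepsilon^{-\xi},\qquad R=\Lambda^{10/\delta}\le\varepsilon^{-1/100}.$$
The *scales* are the numbers $\Lambda^{-k}$ for integers $0\le k\le\lceil2/\xi\rceil$. There are constantly many, and the smallest satisfies $\varepsilon^3\le G_{\min}\le\varepsilon^2$.

A *polylog* is a number $L^C$, where the integer $C\ge3$ depends only on $\delta$ and $\xi$. Every polylog is $o(\Lambda)$. Exponents in $R^{O(1)}$ are absolute constants.

> **Proposition.** Every state has a $9\delta$-sound trial with $R^{O(1)}$ bits and progress at least $\varepsilon^{2/3}R^{-O(1)}$.

Theorem 1 follows from this and Lemma 1, by rescaling $\delta$ and choosing $\xi$ small.

Call a state *solved* if it has a $9\delta$-sound trial with polylog bits and yield at least $\varepsilon^{2/3}R^{-O(1)}$. To *reflect* means to replace $f$ by $1-f$ and each level $c$ by $1-c$.

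**Dummies and anchors.** Alice may privately decide to be a *dummy*, who imitates the protocol instead of following it. Otherwise she is *real*. Within a trial, "state" always means the posterior given that she is real. Bob acts as if she is real. If the transcript and his input rule this out, he acts arbitrarily but never names a final window.

An *anchor* at a state $\mu$ is the measure $\mu^\circ$ on pairs $(x,y)$ contributed to the same transcript by a specified kind of dummy. It is normalized so that real executions have mass 1. Put
$$h^\circ(y,c)=\frac1{\mu(y)}\sum_x\mu^\circ(x,y)\big(f(x,y)-c\big).$$

**Tame protocols.** A protocol is *tame* if, whenever Alice sends a bit, some distribution $q$ depending only on the transcript satisfies
$$(1-\varepsilon)q(z)\le\Pr[\text{bit}=z\mid y,\text{transcript}]\le(1+\varepsilon)q(z)$$
for $z=0,1$ and all possible $y$.

Alice can send any bit tamely, with error probability $\varepsilon$, at a cost of $O(L)$ bits. She flips it with probability $\varepsilon$, and Bob first announces, to within $\varepsilon^2/2$, his probability that she will send 1.

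In a tame protocol, dummies send bits according to $q$. Over polylog many bits, this multiplies each function $h^\circ(y,\cdot)$ by a factor in $[1/2,2]$.

**Ways to move the reference.** A *$K$-window* is a window of height at most $2^K$. A state has one of the following properties *at quality $K$* if, for every $H$ with $\mu(H)\le1/K$, there are $K$-windows vanishing on $H$ that satisfy the stated inequalities on a set of $x$ of measure at least $1/K$.

- $\mathrm{Up}(m,G)$: $M_{m+G}\,j\ge G/(RK)$.
- $\mathrm{Down}(m,G)$: $M_{m-G}\,j\le-G/(RK)$.
- $\mathrm{Wedge}(m,G)$: $M_cv\le-g/K$ and $M_{c+g}\,j\ge g/(RK)$, where $g=G/\Lambda^4$ and $c\in[m-3G,m+3G]$ may depend on $H$.

If a property fails, a set $H$ that witnesses the failure is a *blocking set*.

A property is *$K$-reachable* if some tame protocol of at most $K$ bits ends, with probability at least $1/K$, in a state that has it at quality $K$. Having a property and reaching it both become easier as $K$ grows. A state is *$(m,G)$-confined at quality $K$* if neither $\mathrm{Up}(m,G)$ nor $\mathrm{Down}(m,G)$ is $K$-reachable.

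A confined state itself lacks Up and Down. Let $H$ contain both blocking sets, with $\mu(H)\le1/2$. By the definitions and Markov's inequality,
$$\rho_{v_H}\ge\tfrac12\quad\text{and}\quad|a_{v_H}-m|\le\tfrac32G\quad\text{outside a set of measure }2\mu(H)+2/K.\tag{4}$$
In particular $m$ is within $2G$ of $[0,1]$. This keeps the levels passed to Lemma 4 inside $[-1,2]$.

### 5.2 Using an anchor

At an anchored state, call a window $V$ *winning* if there are stopping probabilities $u(x)$ for real Alice and $u^\circ$ for the anchor's dummies with two properties:

- the measure $(u\mu+u^\circ\mu^\circ)V$ has mass at least $\varepsilon^{2/3}R^{-O(1)}$;
- under this measure, the opinions differ by more than $\varepsilon$ on at most a $9\delta$ fraction of the mass.

This measure is proportional to the true posterior after Bob names $V$ and Alice says "stop". Other dummies never say "stop".

**Lemma 5.** Let $K$ be a polylog and $\varepsilon^3\le G\le\varepsilon^{1/3}$. Let $c_0,c_1,c_2,\gamma,Q,\gamma_0$ be as in Lemma 4, with $c_2-c_0\le8G$ and $\gamma\le G$. Let $\ell\ge c_2-c_1$ and $\gamma_0,s_A,s_B\ge GR^{-30}$. Assume:

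1. $v^\circ$ and $j$ are $K$-windows supported in $B$, with $M_{c_1}v^\circ\le-4\gamma$ and $M_{c_2}j\ge s_A$ on a common set of measure at least $1/K$.
2. An anchor satisfies $s_B\le h^\circ(y,c_1)\le24s_B$ and $h^\circ(y,c_1+\ell)\ge0$ for all $y$.
3. $\gamma Q(c_1-c_0)\le\delta s_A\ell$.

Then some $K^3$-window $V$ supported in $B$ is either winning, or satisfies $M_{c_0}V\le-\gamma_0/200$ on a set of measure at least $K^{-3}$.

*Proof.* On the set in assumption 1, $M_{c_1}j$ lies in $[s_A,2^{K+1}]$. So for some $s$ in that range, $s\le M_{c_1}j\le2s$ on a subset $A$ of measure $p\ge1/(2K^2)$. Apply Lemma 4 with
$$h_A(x,c)=M_cj(x)/s,\qquad h_B=h^\circ/s_B,\qquad\zeta=\varepsilon^{2/3}/8.$$
Case (M) gives the second alternative.

In case (S), put $W=v+\gamma'j/s$ and consider the measure $(u\mu+(\kappa/s_B)\mu^\circ)W$. It has four parts.

- The *core* is $uv\mu$.
- Two mixed parts have masses $\gamma'\mathbb E[un_A]\le\delta Z$ and $\kappa\mathbb E[vn_B]\le3\delta Z$. This follows from (3), since $h_A\ge dn_A$ and $h_B\ge dn_B$. Together with the core, they have mass $Z$.
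- The last part has mass $\gamma'\kappa\mathbb E[jn_B]/s\le24\gamma\kappa/(s_A\ell)\le\delta Z$. Here we used $n_B\le24/\ell$, then (3) and assumption 3.

Under this measure, the two expressions in (2) are exactly the numerators of $a-c$ and $b-c$. The denominators are at least $\rho_v(x)$ and $\mathbb E[u\mid y]$, respectively. Therefore
$$\int_{\text{core}}|a-b|\le\zeta\gamma'\mathbb Eu+\zeta\kappa\mathbb Ev\le4\zeta\delta DZ\le4\delta\varepsilon Z.$$
By Markov's inequality, the total mass on which $|a-b|>\varepsilon$ is at most $9\delta Z$.

The window $V=W/\mathbb EW$ has height at most $2^{2K+O(L)}$. By (3),
$$\frac{Z}{\mathbb EW}\ge\frac12\min\left(\frac{\kappa}{3D},\ \frac{25\kappa s_A}{QD\gamma}\right)\ge\varepsilon^{2/3}R^{-O(1)}.$$
Finally, multiply Alice's two stopping weights by $\min(1,s_B/\kappa)\ge R^{-30}$. This makes them probabilities and changes no opinion. ∎

The next lemma turns a movement of Alice's opinion into a movement of Bob's.

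**Lemma 6.** Let $G$ be a scale, $K$ a polylog, and $m+G\in[-1,2]$. Suppose $\mathrm{Up}(m,G)$ holds at quality $K$. Then Bob has a message of at most $2K$ bits that, with probability at least $1/(2K)$, names a set $A$ for which his actual input $y$ satisfies
$$\mathbb E[\mathbf 1_A(X)(f-m-G)\mid y]\ge G/(2RK^2).$$
The reflected statement holds for Down.

*Proof.* Given $H$, take $j$ and the set $A$ from the definition of Up. Let $\psi(y)\le2$ be the left side above. Then $\mathbb E[j\psi]\ge G/(RK^2)$. Hence $S=\{y\notin H:\psi(y)\ge G/(2RK^2)\}$ has measure at least $2^{-K}G/(4RK^2)$. Apply Lemma 2 to the windows $\mathbf 1_S/\mu(S)$. ∎

### 5.3 Without wedges, Alice's opinion can be located

For a scale $G$, write $G'=G/\Lambda$, $r=G/\Lambda^3$ and $g=G/\Lambda^4$.

**Lemma 7.** Let $K_2$ be a polylog and $K_3=K_2^{10}$. Suppose $\mu$ is $(m,G)$-confined at quality $K_3$, and $\mathrm{Wedge}(m,G)$ is not $K_3$-reachable. Then a tame protocol of $O(L^2)$ bits produces a public number $m'\in[m-2G,m+2G]$ with the following property.

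After any tame continuation of at most $K_2$ bits, with probability at least $1-1/K_2$ the state $\nu$ is *regular*. This means that some set $H_\nu$ with $\nu(H_\nu)\le1/K_3$ satisfies:

- **(R1)** If $H\supseteq H_\nu$ and $\nu(H)\le2/K_2$, then $\rho_{v_H}\ge1/2$ and $|a_{v_H}-m'|\le r$ outside a set of measure $8/K_2$.
- **(R2)** No $K_3$-window $j$ vanishing on $H_\nu$ has $M_{m'+2r}\,j\ge g/R$ on a set of measure at least $9/K_2$.

*Proof.* Write $K=K_3$. Call a state $\nu$ *calm* if it lacks $\mathrm{Wedge}(m,G)$ at quality $K$, and let $H_\nu$ be a blocking set. The state $\mu$ is calm. At each fixed time in a tame protocol of at most $K$ bits, the state is calm with probability at least $1-1/K$.

For an interval $I\subseteq[m-2G,m+2G]$, let $I^{+t}$ be $I$ widened by $t$ at each end. In a calm state, any two $K$-windows $v,j$ vanishing on $H_\nu$ satisfy
$$\nu\{x:\ \rho_v,\rho_j\ge1/K,\ \ a_v\in I,\ \ a_j\notin I^{+3g}\}\le2/K.\tag{5}$$
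Otherwise they form a wedge, either at $c=\max I+g$ or, with their roles exchanged, at $c=\min I-2g$.

Define the *cleaned opinion* $\hat a_\nu(x)=\mathbb E_\nu[f\mid x,\,Y\notin H_\nu]$ when $\nu$ is calm and $\nu(H_\nu\mid x)\le1/2$. Otherwise it is undefined and belongs to no interval.

*One bit.* Let one bit lead from a calm state $\nu$ to a calm state $\nu'$, with transition probability at least $K^{-1/2}$. We claim that
$$\nu'\{\hat a_\nu\in I,\ \hat a_{\nu'}\notin I^{+6g}\}=O(K^{-1/2}).\tag{6}$$

We have $\nu'\le K^{1/2}\nu$, so $H=H_\nu\cup H_{\nu'}$ satisfies $\nu'(H)\le2K^{-1/2}$. Let $\lambda(y)$ be the likelihood of the bit if Bob sent it, and let $\lambda\equiv1$ if Alice did. In $\nu$, normalize $\lambda\mathbf 1_{H^c}$ to a window $\tilde v$. Its height is at most $2K^{1/2}$.

The opinion $a_{\tilde v}$ in $\nu$ equals the opinion $a_{v_H}$ in $\nu'$. Also $\rho_{\tilde v}(x)\ge\omega(x)\,\nu'(H^c\mid x)$, where $\omega=\nu'(x)/\nu(x)$ for a bit of Bob's and $\omega=1$ for a bit of Alice's. Outside $\nu'$-measure $O(K^{-1/2})$, we have $\omega\ge2/K$ and $\nu'(H^c\mid x)\ge1/2$. Now apply (5) in $\nu$ to $(v_{H_\nu},\tilde v)$, and in $\nu'$ to $(v_H,v_{H_{\nu'}})$. This proves (6).

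A transition of probability less than $K^{-1/2}$ occurs with probability less than $K^{-1/2}$. So each bit widens a public interval containing the cleaned opinion by $6g$, except with probability $O(K^{-1/2})$.

*Binary search.* By (4) and (5), initially $\hat a_\mu\in[m-\frac32G,m+\frac32G]^{+3g}$, except with probability $O(1/K)$. Run $L$ phases. In each, Alice tamely sends which half of the current interval contains her cleaned opinion at the start of the phase. Apply (6) to both halves during the $O(L)$ bits of the phase. The new interval is the announced half, widened by $O(Lg)$.

The final interval has length $O(Lg)$. Let $m'$ be its midpoint. The continuation widens it by at most $6gK_2=o(r)$, and all these intervals stay inside $[m-2G,m+2G]$.

The total failure probability is $O(K_2K^{-1/2}+L\varepsilon)=O(K_2^{-4})$. By Markov's inequality, with probability at least $1-1/K_2$, the final state is calm and $|\hat a_\nu-m'|\le r/2$ outside a set of measure $1/K_2$.

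In such a state, (5) and Markov's inequality give (R1). A window violating (R2) would form a wedge with $v_{H_\nu}$ at $c=m'+2r-g$. ∎

### 5.4 Descending through the scales

Call a state *ready at $(m,G)$* if, for some polylog $K$, it has $\mathrm{Wedge}(m,G)$ at quality $K$ and lacks $\mathrm{Down}(m,G)$ at quality $K^4$.

**Lemma 8.** For every scale $G\le\varepsilon^{1/3}$ there is a polylog $K(G)$ with the following property. Suppose $\mu$ is $(m,G)$-confined at quality $K(G)$. Then some tame protocol of polylog length ends, with probability at least 1/polylog, in a state that is either solved, or ready at some $(m'',G'')$ with $G''\le G$ a scale and $|m''-m|\le4G$. If $G=G_{\min}$, then $\mu$ itself is solved.

*Proof.* We use induction, starting from the smallest scale.

**Base case.** Let $G=G_{\min}$ and $K(G)=K=L^3$. Given a set of Bob's inputs of measure at most $1/K$, add both blocking sets to it and call the result $H$. Apply Lemma 4 with $v^\circ=v_H$, $B=H^c$, $A$ the good set in (4), $h_A=h_B=1$, and
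$$(c_0,c_1,c_2)=(m-G,\ m+3G,\ m+7G),\qquad\gamma=G/8,\qquad\zeta=1/2.$$
The blocking set for Down excludes (M).

In case (S), the measure $uv\mu$ has mass $Z$. Under it, (2) and (3) give
$$\int|a-b|\le2\gamma'\mathbb Eu+2\kappa\mathbb Ev\le64\delta GZ\le\delta\varepsilon Z.$$
By (3), both $Z$ and $Z/\mathbb Ev$ are bounded below by a positive constant depending only on $\delta$. Since $\mathbb Ev\ge Z$, the window $v/\mathbb Ev$ has height $2^{O(L)}$. Lemma 2 shows that $\mu$ is solved.

**Inductive step.** Put $K_1=K(G')$, $K_2=K_1^{10}$, $K_3=K_2^{10}$ and $K(G)=K_3^4$.

Suppose first that $\mathrm{Wedge}(m,G)$ is $K_3$-reachable. By confinement, the protocol that reaches it ends in a ready state with probability at least $K_3^{-1}-K_3^{-4}$, and we are done.

Otherwise run the protocol of Lemma 7. For the rest of the proof, Up and Down have parameters $(m',G')$ and quality $K_1$, and "reachable" means $K_1$-reachable.

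By (R2), a regular state lacks Up. So after any tame continuation of at most $K_2/2$ bits, Up is reachable with probability at most $K_1/K_2$. It therefore suffices to find such a continuation after which Down is unreachable with probability at least $1/(8K_1^2)$. The state is then $(m',G')$-confined with probability at least 1/polylog, and the induction hypothesis applies, since $2G+4G'\le4G$.

Assume there is no such continuation. We show that $\mu$ is solved. Reflect, so that Down becomes Up. Put
$$(c_0,c_1,c_2)=(m'-2r,\ m'+2r,\ m'+G'),$$
and continue in three steps.

1. Reach a state with Up.
2. Bob names a set $A$ by Lemma 6. He also announces the dyadic interval containing $\mathbb E[\mathbf 1_A(f-c_1)\mid y]$.
3. Reach a state with Up again.

By our assumption, steps 1 and 2 both succeed with probability at least $1/(4K_1^2)$. By the same assumption, step 3 is available on at least half of that probability. So with probability at least $1/(8K_1^3)-1/K_2$, all three steps succeed and the final state $\nu$ is regular.

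Just before step 3, let Alice become a dummy with probability $1/2$. The dummies with $X\in A$ form an anchor. At that moment, $h^\circ(y,c)=\mathbb E[\mathbf 1_A(f-c)\mid y]$. Step 3 is tame, so at $\nu$ the anchor satisfies assumption 2 of Lemma 5, with $\ell=c_2-c_1\ge G'/2$ and some $s_B\ge G/R^2$.

Given a set of Bob's inputs of measure at most $1/K_2$, add $H_\nu$ to it and call the result $H$. Take $B=H^c$ and $v^\circ=v_H$, and take $j$ from Up. By (R1), assumption 1 of Lemma 5 holds with
$$K=2K_1,\qquad\gamma=G/R,\qquad s_A=G'/(RK_1).$$
(The constant factor in $K$ does not affect that lemma.) Here $Q\le2$, and assumption 3 holds because
$$\frac{\gamma Q(c_1-c_0)}{s_A\ell}\le\frac{16K_1}{\Lambda}\le\delta.$$

Since $\gamma_0/200\ge g/R$ and $K^{-3}\ge9/K_2$, the reflected form of (R2) excludes the second alternative of Lemma 5. So there is a winning window vanishing on $H$. Lemma 2 completes a trial showing that $\mu$ is solved. ∎

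### 5.5 Creating a distant anchor

A ready state needs an anchor whose level is far from the current one. We obtain it from the history of a longer conversation. Let $K_*$ be the largest of the numbers $K(G)$.

**Lemma 9.** From every state, one of the following can be done with $R^{O(1)}$ bits.

**(a)** Obtain gain at least $\varepsilon^{2/3}R^{-6}$.

**(b)** Run a protocol in which Alice is real with probability $1/2$. Given that she is real, with probability at least $1/4$ it ends in a state that is $(m,G)$-confined at quality $K_*$, for some scale $G\le\varepsilon^{1/3}$. Moreover, either $G=G_{\min}$ or, possibly after reflecting, the state has an anchor with
$$h^\circ(y,m+4R^2G)\ge0,\qquad s\le h^\circ(y,m)\le2s\qquad\text{for all }y,\tag{7}$$
for some $s\ge GR^{-23}$.

*Proof.* Put $K=K_*^3$. We first describe a conversation with real Alice. It has $\lceil R^{10}\rceil$ rounds, each padded so that Alice sends exactly $K+1$ bits. Let $n\le R^{11}$ be her total number of bits.

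Let $b_t$ be Bob's opinion just before her $t$th bit, and $b_{n+1}$ his final opinion. This is a martingale, since his own messages do not change his opinion. Let $p_t(z)$ be his probability that the $t$th bit is $z$, and $b_t(z)$ his opinion if it is.

For each scale $G$, put $\ell_G=8R^2G$. Let $\tau_G$ be the first $t$ at which, for some $z$,
$$p_t(z)\big(|b_t(z)-b_1|-\ell_G\big)\ge\ell_G/n.\tag{8}$$
Bob knows whether (8) holds before the $t$th bit is sent.

*One round.* Bob announces his opinion to within $\varepsilon^5$, as a number $m\in[0,1]$. He also announces which of the times $\tau_G$ occurred in earlier rounds. The *scale of the round* is the smallest $G$ for which the resulting state is $(m,G)$-confined at quality $K$. The scale 1 always qualifies.

If $G=G_{\min}$, the round is idle. Otherwise $\mathrm{Up}(m,G/\Lambda)$ or $\mathrm{Down}(m,G/\Lambda)$ is $K$-reachable. By symmetry, say it is Up. The agents try to reach it, and Bob then names a set $A$ by Lemma 6. Alice sends 1 with probability $(1+\mathbf 1_A(X))/2$.

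With probability at least $1/(4K^2)\ge1/R$, all this succeeds and she sends 1. If Bob's opinion before that bit is $b'$, his opinion $b''$ after it satisfies
$$b''-m=\frac{(b'-m)+\mathbb E[\mathbf 1_A(f-m)\mid y]}{1+\Pr[A\mid y]},\qquad\mathbb E[\mathbf 1_A(f-m)\mid y]\ge\frac{G}{2\Lambda RK^2}.$$
So $b'$ or $b''$ differs by at least $G/R^2$ from his opinion at the start of the round.

We make one addition. Before each of Alice's bits, Bob announces a distribution $\tilde p_t$ within $1/n$ of $p_t$. The current round ignores these announcements, so the estimate above is unaffected.

*Few rounds are early.* Call a round of scale $G>G_{\min}$ *early* if $\tau_G$ has not occurred before it. This is public at the start of the round.

Fix $G$, write $\ell=\ell_G$, and let $S_t=b_{\min(t,\tau_G)}-b_1$. For $t<\tau_G$, the failure of (8) bounds the conditional expectation of $(|S_{t+1}|-\ell)_+$ by $2\ell/n$. Hence $|S_t|\le2\ell$ for $t<\tau_G$ with $t\le n$, and $\mathbb E|S_{n+1}|\le3\ell$.

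Let $\varphi(s)=s^2$ on $[-3\ell,3\ell]$, extended by its tangent lines. Then $\varphi(S_t)$ is a submartingale, and $\mathbb E\varphi(S_{n+1})\le18\ell^2$. In each round, apply optional stopping at the first time $S$ has moved by $G/R^2$. This shows that the round increases $\mathbb E\varphi(S)$ by at least $(G/R^2)^2$ times the probability of such a move.

In an early round, $S$ and $b$ move together, unless it is the one round containing $\tau_G$. So the expected number of early rounds of scale $G$ is at most
$$R\big(1+18\ell^2R^4/G^2\big)=O(R^9).$$
There are constantly many scales. Hence some fixed round $i$ is early with probability at most $1/4$.

*Case (a).* Suppose the scale of round $i$ exceeds $\varepsilon^{1/3}$ with probability at least $1/4$. Then $\operatorname{Var}(b_{n+1})\ge\varepsilon^{2/3}/(4R^5)$. Bob announces $b_{n+1}$ to within $\varepsilon^5$, which gives (a).

*Case (b).* Otherwise, with probability at least $1/2$, round $i$ is not early and has scale $G\le\varepsilon^{1/3}$. End the conversation after Bob's opening announcements in that round.

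Now add dummies. At the very start, with probability $1/2$, Alice becomes a dummy with one of $2n+1$ equally likely labels. To *imitate* means to send the value $z$ as her $t$th bit with probability
$$\frac{\tilde p_t(z)+1/n}{1+2/n}\ge\frac{p_t(z)}{1+2/n}.$$

- With label 0, she imitates from the start.
- With label $(t,z)$, she acts as real Alice before her $t$th bit, samples that bit privately, and imitates from that bit on. She belongs to this label's anchor only if the sampled bit equals $z$.

Since $(1+2/n)^n\le8$, the anchor of label $(t,z)$ satisfies
$$h^\circ(y,c)=n^\circ(y)\,(b_t(z)-c),\qquad n^\circ(y)\ge\frac{p_t(z)}{8(2n+1)}.$$
The same holds for label 0, with $b_1$ and 1 in place of $b_t(z)$ and $p_t(z)$.

Suppose $G>G_{\min}$. If $|b_1-m|\ge\ell_G/2$, Bob selects label 0. Otherwise he selects an earlier pair $(t,z)$ satisfying (8). In either case, the anchor's level is at distance at least $\ell_G/2=4R^2G$ from $m$, and $|h^\circ(y,m)|\ge2GR^{-23}$.

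The total ratio of dummy mass to real mass has expectation at most 1 under real play. So $|h^\circ(y,m)|\le100$, except with probability $1/100$. Bob announces the label, and the sign and dyadic size of $h^\circ(y,m)$, using $O(L)$ bits. This gives (7).

These last announcements form a tame protocol. So they destroy confinement at quality $K_*$ with probability at most $2K_*/K$. Otherwise Up or Down would have been $K$-reachable before them. This proves (b). ∎

### 5.6 Proof of the Proposition

In case (a) of Lemma 9, mark no transcript, and we are done.

In case (b), follow with the protocol of Lemma 8, which is empty if $G=G_{\min}$. At a solved state, Alice announces whether she is real. If she is, the agents run that state's trial.

It remains to treat a state that is ready at $(m'',G'')$, with polylog $K$. Put $g=G''/\Lambda^4$. Given a set of Bob's inputs of measure at most $1/(2K)$, add the blocking set for Down, and let $B$ be the complement. The wedge supplies windows $v^\circ,j$ supported in $B$, and a level $c$. Apply Lemma 5 at scale $G''$ with
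$$(c_0,c_1,c_2)=(m''-4G'',\ c,\ c+g),\qquad\gamma=\frac{g}{4K},\qquad s_A=\frac{g}{RK},\qquad\ell=R^2G''.$$

Assumption 1 is the definition of a wedge. For assumption 2, note that $|c_1-m|\le7G$. So (7) and tameness give $s/4\le h^\circ(y,c_1)\le6s$ and $h^\circ(y,c_1+\ell)\ge0$. Finally $Q\le8\Lambda^4$, so
$$\frac{\gamma Q(c_1-c_0)}{s_A\ell}\le\frac{14\Lambda^4}{R}\le\delta,\qquad\frac{\gamma_0}{200}\ge\frac{G''}{800K\,8^{1/\delta}\Lambda^{4+4/\delta}}\ge\frac{G''}{R}.$$
The first inequality is assumption 3. The second shows that the non-winning alternative of Lemma 5 would contradict the blocking set for Down at quality $K^4$.

So there is a winning window supported in $B$, and Lemma 2 lets Bob name one with probability at least $1/(4K)$.

The complete trial is $9\delta$-sound and uses $R^{O(1)}$ bits. Its stages lose only polylog factors in probability, so its yield is at least $\varepsilon^{2/3}R^{-O(1)}$. This proves the Proposition and Theorem 1. ∎

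## 6. Removing the coins: proof of Theorem 3

Fix a state and take the trial from the Proposition. It has $n=R^{O(1)}$ bits, progress at least $p=\varepsilon^{2/3}R^{-O(1)}$, and soundness $\delta'=9\delta$. We construct a deterministic trial with $O(n+L)$ bits and progress $\Omega(\delta'\varepsilon p)$ that is $4\delta'$-sound for accuracy $3\varepsilon$. Lemma 1 then gives the theorem, after rescaling $\varepsilon$ and $\delta$.

To *fix the coins* means to choose a random tape independently for every possible input of each agent, and to build these tapes into the protocol. Averaged over this choice, the law of $(X,Y,\Pi)$ is unchanged.

Suppose first that the gain is at least $p/2$. Let $m_\Pi$ be the original public expectation of $f$. Some fixing does not increase $\mathbb E(f-m_\Pi)^2$, and the new conditional expectation predicts $f$ at least as well as $m_\Pi$. So this fixing has gain at least $p/2$, and we mark no transcript.

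From now on, assume that the yield is $p'\ge p/2$. Put $\tau=4^{-n}\varepsilon^{12}$. Call $(x,y)$ *heavy* if $\mu(y\mid x)>\tau$ or $\mu(x\mid y)>\tau$. Let $q$ be the total mass of heavy pairs.

**Case $q\ge\delta'\varepsilon p/10$.** By symmetry, assume that the pairs with $\mu(y\mid x)>\tau$ have mass at least $q/2$. Hash Bob's inputs randomly into $\lceil2/(\tau\varepsilon^2)\rceil$ values. For each such pair, with probability at least $1/2$, the other inputs that collide with $y$ have conditional mass at most $\tau\varepsilon^2$ given $x$.

So for some fixed hash, with probability at least $q/4$, Alice's posterior after hearing the hash has an atom of mass at least $1-\varepsilon^2$. In that event she announces the value of $f$ at the atom to within $\varepsilon/2$, and they stop.

On every stopping transcript, $f$ is within $\varepsilon/2$ of the announced value, except with probability $\varepsilon^2$. By Markov's inequality, $|a-b|\le3\varepsilon$ except with probability $\varepsilon$. The yield is at least $q/4$.

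**Case $q<\delta'\varepsilon p/10$.** Fix the coins at random. For each transcript $\pi$, Bob's likelihoods $\lambda_\pi(y)$ are replaced by Bernoulli variables $\lambda'_\pi(y)$ that have those means and are independent over $y$. Alice's new opinion $a'$ satisfies
$$\rho_{\lambda'_\pi}(x)\,(a'-a)=\sum_y\mu(y\mid x)\big(\lambda'_\pi(y)-\lambda_\pi(y)\big)\big(f(x,y)-a\big).$$
The terms from non-heavy pairs have total variance at most $\tau$. So the expected absolute value of the sum is at most $\sqrt\tau+2\mathbb E[\lambda_\pi\mathbf 1_{\text{heavy}}\mid x]$.

Multiply by $\mu(x)$ and by Alice's likelihood for $\pi$, and sum over $x$ and the at most $2^n$ transcripts. This gives $\mathbb E|a'-a|\le\varepsilon^6+2q$. The same bound holds for Bob. Therefore, averaged over fixings,
$$\Pr[\text{stop},\ |a'-b'|>3\varepsilon]\le\delta'p'+2(\varepsilon^6+2q)/\varepsilon\le2\delta'p'.$$
Hence some fixing satisfies
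$$\Pr[\text{stop}]-\frac{1}{4\delta'}\Pr[\text{stop},\ |a'-b'|>3\varepsilon]\ge p'/2.$$
That trial is $4\delta'$-sound and has yield at least $p/4$. ∎

## 7. What remains open

We do not determine the optimal exponent, and the best lower bound remains logarithmic. For deterministic protocols we rule out a lower bound of $\Omega(1/\varepsilon^2)$, but not one of $\Omega(1/\varepsilon)$. For correlated signals, our bounds treat $\delta$ as fixed. The protocols come from an existence argument, and we make no claim about their computational cost.

## References

1. S. Aaronson. The complexity of agreement. *STOC* 2005. arXiv:cs/0406061.
2. R. Aumann. Agreeing to disagree. *Annals of Statistics* 4 (1976).
3. M. Bedaywi, S. Emmons, N. Haghtalab, S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.
4. N. Collina, S. Goel, V. Gupta, A. Roth. Tractable agreement protocols. arXiv:2411.19791.
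5. R. Frongillo, E. Neyman, B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278.
6. R. Hanson. Combinatorial information market design. *Information Systems Frontiers* 5 (2003).
7. Y. Kong, G. Schoenebeck. False consensus, information theory, and prediction markets. *ITCS* 2023.
8. A. Nayebi. Intrinsic barriers and practical pathways for human-AI alignment: an agreement-based complexity analysis. arXiv:2502.05934.
9. P. Rabinowitz. *Minimax Methods in Critical Point Theory with Applications to Differential Equations.* AMS, 1986.
10. S. Srinivasan, E. Karger, Y. Chen. Self-resolving prediction markets for unverifiable outcomes. arXiv:2306.04305.
11. M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. *Acta Mathematica* 160 (1988).
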